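\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[The converse of De Giorgi's theorem]{On the converse of De Giorgi's theorem in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$. We prove that the measure of a complete geodesic metric measure space is doubling and supports a $(1,p)$-Poincar\'e inequality if and only if the elliptic De Giorgi classes of the space satisfy the scale invariant local boundedness and weak Harnack estimates. When the measure is known to be doubling, De Giorgi's oscillation estimate alone is equivalent to the Poincar\'e inequality. No Sobolev inequality or capacity bound is assumed. This is a form of the Grigor'yan--Saloff-Coste theorem in which time does not appear.
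\end{abstract}

\maketitle

\section{Introduction}

This paper determines the complete geodesic spaces in which De Giorgi's regularity theory is valid. The theory concerns functions $u$ which satisfy the energy inequalities
\begin{equation}\label{intro}
\int_{B(x,r)}|\nabla (u-k)_\pm|^p\,dx\le \frac{K}{(R-r)^p}\int_{B(x,R)}(u-k)_\pm^p\,dx
\end{equation}
for all levels $k$ and all concentric balls. Solutions of equations of $p$-Laplace type and quasiminimizers are the basic examples. In Euclidean spaces, De Giorgi~\cite{DG} derived local boundedness and H\"older continuity from \eqref{intro}, and DiBenedetto and Trudinger~\cite{DT} derived the weak and the full Harnack inequality. Kinnunen and Shanmugalingam~\cite{KS} extended these results to metric spaces with a doubling measure and a Poincar\'e inequality. We show that their two hypotheses are necessary.

Necessity results of this kind usually require a parabolic equation. By the theorem of Grigor'yan~\cite{Gr} and Saloff-Coste~\cite{SC}, the two hypotheses with $p=2$ are equivalent to the Harnack inequality for the heat equation on a Riemannian manifold. For general $p$, Marola and Masson~\cite{MM} deduced from them the Harnack inequality for parabolic minimizers associated with
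\begin{equation}\label{trudinger}
\partial_t(|u|^{p-2}u)=\nabla\cdot(|\nabla u|^{p-2}\nabla u)
\end{equation}
in geodesic spaces, and asked about the converse. Elenius and Kinnunen~\cite{EK} recently proved the converse for complete geodesic spaces whose Sobolev space is reflexive and, if $p\ne2$, has the Rellich--Kondrachov property.

The Harnack inequality for harmonic functions is strictly weaker. It does not imply doubling (Delmotte~\cite{De}), and even for a doubling measure it does not imply the Poincar\'e inequality (Barlow and Bass~\cite{BaBa}). The routes from elliptic regularity to the Poincar\'e inequality that we know of therefore assume, in addition, a lower bound for the energy. Hebisch and Saloff-Coste~\cite{HSC} for $p=2$, and Elenius and Kinnunen~\cite{EK} for all $p$, assume a Sobolev or Poincar\'e inequality for functions with zero boundary values. See also Bernicot, Coulhon and Frey~\cite{BCF}, Barlow and Murugan~\cite{BM}, and, for general $p$-energies, Yang~\cite{Ya}.

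Our main result, Theorem~\ref{main}, says that no such assumption is needed when the estimates hold in the whole De Giorgi class. Local boundedness and the weak Harnack inequality for these classes are together equivalent to doubling and the $(1,p)$-Poincar\'e inequality. For a doubling measure, the H\"older estimate and the Harnack inequality are each equivalent to the Poincar\'e inequality. In particular, these stationary estimates imply the parabolic Harnack inequality of \cite{MM}. We use neither reflexivity nor compactness of Sobolev embeddings. Remark~\ref{sharp} shows that De Giorgi classes cannot be replaced by quasiminimizers.

The difficulty is that \eqref{intro} bounds the energy from above, whereas the Poincar\'e inequality bounds it from below. We reverse the direction in two steps. First, if a De Giorgi function has very little energy compared with its oscillation, then its composition with a steep sigmoid still lies in a fixed De Giorgi class. The composition violates the oscillation estimate, so De Giorgi functions obey a lower energy bound. Second, we replace an arbitrary Lipschitz function by a minimizer of a weighted energy which is pinned at two points by steep conical obstacles. Away from these points the minimizer lies in a De Giorgi class whose constant does not depend on the slope of the cones. The first step applies to it and yields a pointwise inequality between the two points.

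An energy lower bound for harmonic functions is also an intermediate step in \cite{BCF}, where it is obtained and used by other means. The pointwise inequality with Riesz kernels at which we arrive is a known form of the Poincar\'e inequality; see \cite[Chapter~9]{He} and \cite{Ke}.

\section{Preliminaries}

We fix notation, state the four estimates to be studied, and record two elementary lemmas. Our reference for upper gradients is \cite{BB}.

\subsection{Metric measure spaces}
Throughout, $1<p<\infty$, $(X,d)$ is a complete geodesic metric space with more than one point, and $\mu$ is a Borel measure which is positive and finite on balls. For a ball $B=B(x,r)$ we write $tB=B(x,tr)$. We call $B$ \emph{admissible} if $r<\frac13\diam X$. Suprema, infima and oscillations of Sobolev functions are essential ones.

The measure is \emph{doubling} if $\mu(2B)\le C_\mu\,\mu(B)$ for all balls. The space supports a \emph{weak $(1,p)$-Poincar\'e inequality} if
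\begin{equation}\label{PI}
\fint_{B}|f-f_B|\,d\mu\le C_P\,r\Big(\fint_{\Lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls $B=B(x,r)$, all integrable $f$ and all upper gradients $g$ of $f$. Here $f_B=\fint_Bf\,d\mu$ is the mean value. Neither property is a standing assumption. When $\mu$ is doubling, we use two known theorems, both quantitative. By Keith~\cite[Theorem~2]{Ke}, it suffices to verify \eqref{PI} for Lipschitz functions $f$. By Keith and Zhong~\cite{KZ}, \eqref{PI} implies the same inequality with some exponent smaller than $p$.

For an open set $\Om$, let $N^{1,p}(\Om)$ be the Newtonian space and $g_u$ the minimal $p$-weak upper gradient of $u$. The calculus of \cite[Chapter~2]{BB} needs no further hypotheses on $X$. It includes the chain rule and the fact that $g_u=g_v$ almost everywhere on $\{u=v\}$.

We shall use the following convexity estimate, which is of the kind used in \cite{MM}. If $0\le\zeta\le1$ is Lipschitz, $k\in\R$, and $v=u+\zeta^p(k-u)_+$, then almost everywhere
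\begin{equation}\label{convex}
g_v^p\le g_u^p-\zeta^pg_{(k-u)_+}^p+p^pg_\zeta^p(k-u)_+^p .
\end{equation}
Indeed, $v=u$ where $u\ge k$ or $\zeta=0$. Elsewhere \cite[Lemma~2.18]{BB} gives
\[
g_v\le(1-\zeta^p)g_u+\zeta^p\,\frac{p\,g_\zeta\,(k-u)}{\zeta},
\]
and \eqref{convex} follows from the convexity of $t\mapsto t^p$.

\subsection{De Giorgi classes}

\begin{deff}
Let $\Om$ be a bounded open set and $K\ge1$. A function $u\in N^{1,p}(\Om)$ belongs to $DG^+(\Om,K)$ if
\[
\int_{B(x,r)}g_{(u-k)_+}^p\,d\mu\le\frac{K}{(R-r)^p}\int_{B(x,R)}(u-k)_+^p\,d\mu
\]
whenever $k\in\R$, $0<r<R$ and $B(x,R)\subset\Om$. It belongs to $DG^-(\Om,K)$ if $-u\in DG^+(\Om,K)$. The intersection of the two classes is denoted by $DG(\Om,K)$.
\end{deff}

The class $DG(\Om,K)$ is preserved by the maps $u\mapsto au+b$. If $u\ge k_0$, the inequality at the level $k_0$ implies the inequality at all lower levels.

Fix $K$. Each of the following four properties asserts that there are constants $C>1$, $q>0$, $0<\sigma<\frac12$ and $0<\theta<1$ for which the estimate holds for all admissible balls $B$ and all \emph{bounded} functions $u$ in the indicated class.
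\begin{align*}
&\sup_{\frac12B}u\le C\Big(\fint_Bu_+^p\,d\mu\Big)^{1/p}, && u\in DG^+(B,K), \tag{LB}\\
&\Big(\fint_{\sigma B}u^q\,d\mu\Big)^{1/q}\le C\inf_{2\sigma B}u, && 0\le u\in DG^-(B,K), \tag{WH}\\
&\sup_{\sigma B}u\le C\inf_{\sigma B}u, && 0\le u\in DG(B,K), \tag{H}\\
&\osc_{\sigma B}u\le\theta\osc_Bu, && u\in DG(B,K). \tag{O}
\end{align*}
They are local boundedness, the weak Harnack inequality, the Harnack inequality and the oscillation estimate.

By iteration, (O) is equivalent to the H\"older estimate
\begin{equation}\label{holder}
\osc_{tB}u\le C_0t^\alpha\osc_Bu,\qquad 0<t\le1,
\end{equation}
with some $C_0$ and $\alpha>0$. Under (O), a bounded function in $DG(B,K)$ thus agrees almost everywhere with a continuous function. Pointwise values will refer to that function.

The known direction of our theorem is the following. \emph{If $\mu$ is doubling and $X$ supports a weak $(1,p)$-Poincar\'e inequality, then {\rm(LB)}, {\rm(WH)}, {\rm(H)} and {\rm(O)} hold for every $K$, with constants depending only on $K,p,C_\mu,C_P$ and $\Lambda$.} This is proved in \cite{KS} from a Poincar\'e inequality with a smaller exponent, which \cite{KZ} provides. See \cite{BjMa} for the dependence of $\sigma$ on $\Lambda$.

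For doubling measures, membership in a De Giorgi class can be tested on balls with a fixed ratio of radii.

\begin{lemma}\label{local}
Let $\mu$ be doubling. Suppose that $u\in N^{1,p}(\Om)$ satisfies
\[
\int_{B(w,s)}g_{(u-k)_+}^p\,d\mu\le\frac{K}{s^p}\int_{B(w,8s)}(u-k)_+^p\,d\mu
\]
whenever $k\in\R$ and $B(w,8s)\subset\Om$. Then $u\in DG^+(\Om,AK)$, where $A=A(p,C_\mu)\ge1$.
\end{lemma}

\begin{proof}
Given $r<R$ and $B(x,R)\subset\Om$, put $s=(R-r)/8$ and take a maximal $s$-separated set $\{w_i\}$ in $B(x,r)$. The balls $B(w_i,s)$ cover $B(x,r)$. The balls $B(w_i,8s)$ lie in $B(x,R)$, and their overlap is bounded in terms of $C_\mu$. It remains to sum over $i$.
\end{proof}

\subsection{Obstacle problems}
All our test functions come from the next lemma.

\begin{lemma}\label{exist}
Let $\Om$ be a bounded open set, let $\omega$ be a measurable function with $\inf_\Om\omega>0$, and let $0\le\psi_1\le\psi_2\le1$. Suppose that the energy $\int_\Om g_v^p\,\omega\,d\mu$ is finite for some $v$ in the class
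\[
\{v\in N^{1,p}(\Om):\ \psi_1\le v\le\psi_2\ \text{almost everywhere}\}.
\]
Then the energy attains its minimum in this class.
\end{lemma}

\begin{proof}
For a minimizing sequence, the pairs $(v_j,g_{v_j})$ are bounded in the reflexive space $L^p(\Om,\mu)\times L^p(\Om,\omega\mu)$. By Mazur's lemma, convex combinations of its tails converge in norm to a pair $(v,g)$. Then $\psi_1\le v\le\psi_2$ almost everywhere, and $\int_\Om g^p\omega\,d\mu$ is at most the infimum of the energy. Since $\inf\omega>0$, both components converge in $L^p(\Om,\mu)$. By \cite[Proposition~2.3]{BB}, $g$ is a $p$-weak upper gradient of a representative of $v$.
\end{proof}

\section{Measure estimates for balls}

We begin with the doubling property. The weak Harnack inequality keeps a capacitary potential large up to a short distance from the edge of its support. Local boundedness then forces the support to occupy a definite part of a neighbouring ball of larger radius.

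\begin{lemma}\label{doubling}
Assume {\rm(LB)} and {\rm(WH)} for $K=p^p$. Then $\mu$ is doubling, and $C_\mu$ depends only on $p$ and the constants in these estimates.
\end{lemma}

\begin{proof}
Let $r<\frac15\diam X$ and $d(y,z)=\frac85r$. We claim that
\begin{equation}\label{neighbour}
\mu(B(z,\tfrac32r))\le C_1\,\mu(B(y,r)).
\end{equation}
Let $h$ be a minimizer from Lemma~\ref{exist} with
\[
\Om=B(y,4r),\qquad\omega=1,\qquad\psi_1=\chi_{B(y,r/10)},\qquad\psi_2=\chi_{B(y,r)}.
\]
If $k\le1$ and the Lipschitz function $0\le\zeta\le1$ vanishes outside $B(y,r)$, then $h+\zeta^p(k-h)_+$ is a competitor. By \eqref{convex},
\[
\int_\Om\zeta^pg_{(k-h)_+}^p\,d\mu\le p^p\int_\Om g_\zeta^p(k-h)_+^p\,d\mu .
\]
The usual radial cut-off functions show that $h\in DG^-(B(y,r),p^p)$. The ball $B(z,\frac32r)$ does not meet $B(y,r/10)$. Hence the competitors $h-\zeta^p(h-k)_+$ with $k\ge0$ show in the same way that $h\in DG^+(B(z,\frac32r),p^p)$.

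Put $s=\sigma r/10$ and $n=\lceil9/\sigma\rceil$. On a geodesic from $y$ to $z$, choose equally spaced points $y=w_0,\dots,w_n$ with $d(y,w_n)=\frac9{10}r$. Then
\[
B(w_i,r/10)\subset B(y,r)\quad\text{and}\quad B(w_{i+1},s)\subset B(w_i,2s).
\]
We have $h=1$ almost everywhere on $B(w_0,s)$. Applying (WH) successively in the balls $B(w_i,r/10)$, we obtain $h\ge C^{-n}$ almost everywhere on $B(w_n,s)$. This ball lies in $B(z,\frac34r)$, since $s<r/20$. Therefore (LB) gives
\[
C^{-np}\le C^p\fint_{B(z,\frac32r)}h^p\,d\mu\le C^p\,\frac{\mu(B(y,r))}{\mu(B(z,\frac32r))},
\]
which is \eqref{neighbour}.

For every $y$ there is a point $z$ at distance $\frac85r$, because $\frac85r<\frac12\diam X$. Using \eqref{neighbour} in both directions, we find
\[
\mu(B(y,\tfrac32r))\le C_1\,\mu(B(z,r))\le C_1^2\,\mu(B(y,r)).
\]
Two applications give the doubling inequality for $r\le\frac1{10}\diam X$. This finishes the proof if $X$ is unbounded.

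If $X$ is bounded, put $t=\frac1{100}\diam X$ and take a maximal $t$-separated set containing $y$. Call two of its points adjacent if their distance is less than $3t$. For adjacent points $x,x'$ we have
\[
B(x',t/2)\subset B(x,4t)\subset B(x',8t).
\]
By the case already proved, $B(x,t)$ and $B(x',t)$ have comparable measures, and $x$ has a bounded number of neighbours. Since $X$ is geodesic, any two points of the set are joined by at most $100$ steps. Hence $\mu(X)\le C\mu(B(y,t))$, which covers the remaining radii.
\end{proof}

\section{Reverse energy estimates for De Giorgi classes}

In this section the oscillation estimate is turned into a lower bound for the energy. We compose a De Giorgi function with a sigmoid, which concentrates its oscillation in a small ball. By (O), the composition must violate an energy inequality. The violation can only occur at a large scale, and there it bounds the energy from below. It is important that $\tau$ below does not depend on $\eta$.

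\begin{lemma}\label{reverse}
Let $\mu$ be doubling and $K_1\ge1$. Assume {\rm(O)} for $K_0=Ae^{2p}K_1$, with $A$ from Lemma~\ref{local}. Then there is $0<\tau<\frac12$ with the following property. For every $0<\eta<1$ there is a constant $C_\eta$ such that
\begin{equation}\label{rev}
\osc_{\tau B}h\le\eta\osc_Bh+C_\eta R\Big(\fint_Bg_h^p\,d\mu\Big)^{1/p}
\end{equation}
for every admissible ball $B=B(z,R)$ and every bounded $h\in DG(B,K_1)$. Here $\tau$ depends only on the constants in {\rm(O)}, and $C_\eta$ depends in addition on $\eta$, $p$ and $C_\mu$.
\end{lemma}

\begin{proof}
Choose $\tau$ so that $C_0(2\tau)^\alpha\le\frac12$, with the constants of \eqref{holder}. We may assume that $\osc_{\tau B}h>\eta\osc_Bh$. After an affine change of $h$ we have
\[
\sup_{\tau B}h=1,\qquad\inf_{\tau B}h=-1.
\]
With $m=2/\eta$, it follows that $\osc_Bh\le m$ and $|h|\le m$ on $B$. It suffices to prove that
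\begin{equation}\label{goal}
R^p\fint_Bg_h^p\,d\mu\ge\varepsilon
\end{equation}
for some $\varepsilon>0$ with the stated dependence. Then \eqref{rev} holds with $C_\eta=2\varepsilon^{-1/p}$.

Define
\[
\Phi(t)=\int_0^te^{-|\xi|}\,d\xi,\qquad u=\Phi(h).
\]
Then $|u|\le1$, and so
\[
\osc_{\tau B}u=2(1-e^{-1})>1\ge\tfrac12\osc_{\frac12B}u .
\]
By \eqref{holder} and the choice of $\tau$, the function $u$ does not belong to $DG(\frac12B,K_0)$. As $\Phi$ is odd, we may replace $h$ by $-h$ and assume that $u\notin DG^+(\frac12B,K_0)$. By Lemma~\ref{local}, there are a ball $B(w,8s)\subset\frac12B$ and a level $\ell$ such that
\begin{equation}\label{violation}
\int_{B(w,s)}g_{(u-\ell)_+}^p\,d\mu>\frac{e^{2p}K_1}{s^p}\int_{B(w,8s)}(u-\ell)_+^p\,d\mu .
\end{equation}
If $\ell<\inf_{B(w,2s)}u$, we raise $\ell$ to this infimum. The left side is unchanged and the right side does not increase. Also $\ell<\sup_Bu$, because the left side is positive. Thus we may write $\ell=\Phi(k)$, where
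\[
-m\le\inf_{B(w,2s)}h\le k\le m .
\]

Suppose that $h\le k+2$ on $B(w,2s)$, and let $a$ be the minimum of $\Phi'$ on $[k,k+2]$. Since $\Phi'\le e^2a$ on this interval, we have
\[
g_{(u-\ell)_+}\le e^2a\,g_{(h-k)_+}\quad\text{and}\quad(u-\ell)_+\ge a(h-k)_+
\]
almost everywhere on $B(w,2s)$. The De Giorgi inequality for $h$ on $B(w,s)\subset B(w,2s)$ then contradicts \eqref{violation}. Hence there is a point $w'\in B(w,2s)$ with $h(w')>k+2$. In particular,
\begin{equation}\label{bigosc}
\osc_{B(w,2s)}h>2 .
\end{equation}

Choose $0<\delta<\frac12$ with $C_0(2\delta)^\alpha m\le1$. For $x\in\frac12B$, estimate \eqref{holder} for $h$ on $B(x,R/2)$ gives $\osc_{B(x,\delta R)}h\le1$. Taking $x=w$ and comparing with \eqref{bigosc}, we see that $\delta R<2s$. Taking $x=w'$, we see that $h\ge k+1$ on $B(w',\delta R)$. Therefore
\[
u-\ell\ge\Phi(k+1)-\Phi(k)\ge e^{-m-1}\quad\text{on }B(w',\delta R)\subset B(w,4s).
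\]

Finally, $s<R$. Indeed, since $B$ is admissible, some point lies at distance exactly $R/2$ from $z$. It is outside $B(w,8s)$, and its distance from $w$ is less than $R$. As $g_u\le g_h$, inequality \eqref{violation} now gives
\[
\int_Bg_h^p\,d\mu\ge R^{-p}e^{-p(m+1)}\mu(B(w',\delta R)),
\]
and \eqref{goal} follows from the doubling property.
\end{proof}

\section{Energy estimates for minimizers with conical obstacles}\label{cones}

Lemma~\ref{reverse} applies only to De Giorgi functions. We now construct such a function with prescribed values at two points and with no more weighted energy than a given Lipschitz function. Throughout this section $\mu$ is doubling, and the constants $c$ and $C$ depend only on $p$ and $C_\mu$.

Consider the Riesz kernel
\[
\omega_x(z)=\frac{d(x,z)}{\mu(B(x,d(x,z)))},\qquad\omega_x(x)=0 .
\]
The doubling property and a summation over dyadic annuli give
\begin{equation}\label{riesz}
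\omega_x(z)\le C_\mu\,\omega_z(x),\qquad\int_{B(x,t)}\omega_x\,d\mu\le2C_\mu t .
\end{equation}
Fix two points $x\ne y$, and write
\begin{gather*}
D=d(x,y),\qquad\Om=B(x,5D),\qquad\omega=\omega_x+\omega_y,\\
\rho(z)=\min\{d(z,x),d(z,y)\},\qquad B_z=B(z,\rho(z)/10).
\end{gather*}
The weight $\omega$ is integrable on $\Om$. It is also bounded away from zero there, since one of the distances $d(z,x)$, $d(z,y)$ lies in $[D/2,6D]$ for every $z\in\Om$.

If $0<\rho(z)\le2D$, then $B_z$ is admissible and lies in $\Om\setminus\{x,y\}$. On $B_z$ the distances to $x$ and to $y$ stay between $\frac9{10}$ and $\frac{11}{10}$ times their values at $z$. Hence
\begin{equation}\label{whitney}
\sup_{B_z}\omega\le C\inf_{B_z}\omega,\qquad\inf_{B_z}\omega\ge c\,\frac{\rho(z)}{\mu(B_z)} .
\end{equation}

Let $f\colon X\to[0,1]$ be $L$-Lipschitz, with $f(x)=0$ and $f(y)=1$. It lies between the obstacles
\[
\psi_1=(1-L\,d(\cdot,y))_+,\qquad\psi_2=\min\{1,L\,d(\cdot,x)\}.
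\]
Let $h$ be a minimizer given by Lemma~\ref{exist} for these data. Then
\begin{equation}\label{energy}
E:=\int_\Om g_h^p\,\omega\,d\mu\le\int_\Om g_f^p\,\omega\,d\mu<\infty .
\end{equation}

An obstacle of slope $L$ produces an error of size $L^p$ in the energy inequality. For a cone, this error can be absorbed: the cone falls with the same slope towards its vertex, and it pushes $h$ down with it.

\begin{lemma}\label{cone}
There is $K_1=K_1(p,C_\mu)$, independent of $L$, such that $h\in DG(B_z,K_1)$ whenever $0<\rho(z)\le2D$.
\end{lemma}

\begin{proof}
The function $1-h$ minimizes the same energy, with the roles of $x$ and $y$ in the obstacles interchanged. It is therefore enough to consider $DG^-$. Let $B(w,8s)\subset B_z$ and $k\le1$. Let $\zeta$ be a $1/s$-Lipschitz cut-off function which equals $1$ on $B(w,s)$ and vanishes outside $B(w,2s)$. Put
\[
v=h+\zeta^p(k-h)_+,\qquad\tilde v=\min\{v,L\,d(\cdot,x)\},\qquad Z=\{v>L\,d(\cdot,x)\}.
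\]
Almost everywhere we have $h\le\tilde v\le\psi_2$, so $\tilde v$ is a competitor, and
\[
g_{\tilde v}^p\le g_v^p+L^p\chi_Z .
\]
At almost every point of $Z$ we have $v>h$. Such a point lies in $B(w,2s)$ and satisfies $L\,d(\cdot,x)<v\le k$.

We compare the energies of $h$ and $\tilde v$, use \eqref{convex}, and remove the weight by \eqref{whitney}. This gives
\begin{equation}\label{witherror}
\int_{B(w,s)}g_{(k-h)_+}^p\,d\mu\le\frac{C}{s^p}\int_{B(w,2s)}(k-h)_+^p\,d\mu+CL^p\mu(Z).
\end{equation}

Suppose that $\mu(Z)>0$, and choose $w_1\in B(w,2s)$ with $L\,d(w_1,x)<k$. Since $x\notin B(w,8s)$, we have $d(w_1,x)>6s$. Let $w_2$ be the point at distance $2s$ from $w_1$ on a geodesic from $w_1$ to $x$. Almost everywhere on $B(w_2,s)$,
\[
h\le L\,d(\cdot,x)\le L\,d(w_1,x)-Ls<k-Ls .
\]
Moreover, $B(w_2,s)\subset B(w,5s)$ and $B(w,2s)\subset B(w_2,6s)$. Hence
\[
L^p\mu(Z)\le C_\mu^3L^p\mu(B(w_2,s))\le\frac{C_\mu^3}{s^p}\int_{B(w,5s)}(k-h)_+^p\,d\mu .
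\]
We insert this in \eqref{witherror}. The resulting inequality extends to $k>1$ because $h\le1$, and Lemma~\ref{local} applied to $-h$ completes the proof.
\end{proof}

\section{Necessity of the Poincar\'e inequality}

We now apply the reverse energy estimate to the minimizer $h$ on the balls $B_z$, and add up its oscillations along a geodesic from $x$ to $y$. The slope $L$ is used only to know that this sum is finite and that $h$ has the correct limits at the endpoints.

\begin{lemma}\label{pointwise}
Let $\mu$ be doubling. Assume {\rm(O)} for $K_0=Ae^{2p}K_1$, with $K_1$ from Lemma~\ref{cone}. Then every Lipschitz function $f$ satisfies
\begin{equation}\label{twopoint}
|f(x)-f(y)|^p\le C\,d(x,y)^{p-1}\int_{B(x,5d(x,y))}g_f^p\,(\omega_x+\omega_y)\,d\mu
\end{equation}
for all $x\ne y$. The constant depends only on $p$, $C_\mu$ and the constants in {\rm(O)}.
\end{lemma}

\begin{proof}
We may assume that $f(x)=0$ and $f(y)=1$. Truncation does not increase $g_f$, so we may also assume that $0\le f\le1$. We use the notation of Section~\ref{cones}. By Lemma~\ref{cone} and (O), $h$ is continuous on the union of the balls $B_z$ with $0<\rho(z)\le2D$, and $\psi_1\le h\le\psi_2$ holds pointwise there.

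Take $\tau$ from Lemma~\ref{reverse} and put $N=\lceil10/\tau\rceil$. For $j\ge-1$ define
\[
U_j=\{z:\ 2^{-j-1}D<\rho(z)\le2^{-j}D\},\qquad a_j=\sup\Big\{\osc_{\tau B_z}h:\ z\in U_j\Big\}.
\]
The obstacles give $a_j\le\min\{1,2^{1-j}LD\}$. In particular,
\[
S:=\sum_{j\ge0}a_j<\infty .
\]

We first bound $S$ from below. For $j\ge1$, a geodesic from $x$ to $y$ meets $U_j$ in two segments of length $2^{-j-1}D$. Divide each of them into $N$ equal pieces. Every closed piece lies in $\tau B_z$, where $z\in U_j$ is its endpoint with the larger value of $\rho$. Since $h$ tends to $0$ at $x$ and to $1$ at $y$, we obtain
\begin{equation}\label{lower}
1\le2NS .
\end{equation}

For the upper bound, let $z\in U_j$ with $j\ge0$, and let $z'\in B_z$. A geodesic from $z$ to $z'$ stays in $B_z\subset U_{j-1}\cup U_j\cup U_{j+1}$, and $\rho\ge\frac9{10}\rho(z)$ on it. If it is divided into $N$ equal pieces, each piece lies in $\tau B_w$, where $w$ is one of its endpoints. Hence
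\[
\osc_{B_z}h\le2N(a_{j-1}+a_j+a_{j+1}).
\]
By \eqref{whitney} we also have
\[
\rho(z)^p\fint_{B_z}g_h^p\,d\mu\le C\rho(z)^{p-1}E .
\]
Lemma~\ref{cone} allows us to apply Lemma~\ref{reverse} on $B_z$. Taking the supremum over $z\in U_j$, we get
\[
a_j\le2N\eta\,(a_{j-1}+a_j+a_{j+1})+CC_\eta(2^{-j}D)^{1-1/p}E^{1/p}.
\]
We sum over $j\ge0$ and use $a_{-1}\le1\le2NS$. The result is
\[
S\le2N(2N+3)\eta\,S+CC_\eta D^{1-1/p}E^{1/p}.
\]
Since $N$ does not depend on $\eta$, we may choose $\eta=1/(4N(2N+3))$ and absorb the first term on the right. Together with \eqref{lower}, this gives $1\le CD^{p-1}E$. Now \eqref{twopoint} follows from \eqref{energy}.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $1<p<\infty$. Let $X$ be a complete geodesic metric space with more than one point, and let $\mu$ be a Borel measure which is positive and finite on balls. The following conditions are equivalent.
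\begin{enumerate}
\item[(a)] The measure $\mu$ is doubling, and $X$ supports a weak $(1,p)$-Poincar\'e inequality.
\item[(b)] Local boundedness {\rm(LB)} and the weak Harnack inequality {\rm(WH)} hold for every $K$.
\item[(c)] The measure $\mu$ is doubling, and the Harnack inequality {\rm(H)} holds for every $K$.
\item[(d)] The measure $\mu$ is doubling, and the oscillation estimate {\rm(O)} holds for every $K$.
\end{enumerate}
All implications are quantitative. In {\rm(c)} and {\rm(d)} it suffices to assume the estimate for a single value $K=K_0(p,C_\mu)$.
\end{theorem}

\begin{proof}
Condition (a) implies the other three by \cite{KS} and \cite{KZ}, as recalled in Section~2.

To show that (b) and (c) imply (d), let $u\in DG(B,K)$ be bounded, and put $M=\sup_Bu$ and $m=\inf_Bu$. Assume (b). Then $\mu$ is doubling by Lemma~\ref{doubling}. One of the functions $M-u$ and $u-m$ is at least $(M-m)/2$ on at least half of $\sigma B$. By (WH), that function is at least $C^{-1}2^{-1-1/q}(M-m)$ on $2\sigma B$, which gives (O). If (c) holds, we apply (H) to both functions and add the inequalities. This gives (O) with $\theta=(C-1)/(C+1)$. Neither argument changes $K$.

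Finally, assume that $\mu$ is doubling and that (O) holds for the constant $K_0$ of Lemma~\ref{pointwise}. Let $f$ be Lipschitz and let $B$ be any ball, of radius $r$. For $x,y\in B$ we have $d(x,y)<2r$ and $B(x,5d(x,y))\subset11B$. By \eqref{riesz},
\[
\int_B\omega_x(z)\,d\mu(x)\le C_\mu\int_{B(z,12r)}\omega_z\,d\mu\le Cr\qquad\text{for }z\in11B .
\]
We average \eqref{twopoint} over $x,y\in B$ and use Fubini's theorem to obtain
\begin{align*}
\fint_B|f-f_B|^p\,d\mu
&\le\fint_B\fint_B|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y)\\
&\le Cr^{p-1}\int_{11B}g_f^p(z)\fint_B\omega_x(z)\,d\mu(x)\,d\mu(z)\\
&\le Cr^p\fint_{11B}g_f^p\,d\mu .
\end{align*}
By H\"older's inequality, \eqref{PI} holds for Lipschitz functions. Keith's theorem then gives (a).
\end{proof}

The theorem links the elliptic theory to the parabolic one, and it makes the elliptic theory self-improving in the exponent.

\begin{corollary}
Let $X$ and $\mu$ be as in Theorem~\ref{main}, and assume one of the conditions {\rm(b)}, {\rm(c)}, {\rm(d)}.
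\begin{enumerate}
\item[(i)] Positive parabolic minimizers associated with \eqref{trudinger}, locally bounded and locally bounded away from zero, satisfy the scale and location invariant Harnack inequality of \cite{MM}.
\item[(ii)] There is $1\le p_0<p$ such that {\rm(LB)}, {\rm(WH)}, {\rm(H)} and {\rm(O)} hold for the De Giorgi classes of every exponent larger than $p_0$.
\end{enumerate}
On a complete Riemannian manifold, each of {\rm(b)}, {\rm(c)} and {\rm(d)} is equivalent to the parabolic Harnack inequality for nonnegative solutions of \eqref{trudinger}.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives (a), which is the hypothesis of the Harnack inequality in \cite{MM}. By \cite{KZ} and H\"older's inequality, (a) holds for all exponents above some $p_0<p$, and (ii) follows. On a complete Riemannian manifold, (a) is equivalent to the parabolic Harnack inequality by \cite[Theorem~1.1]{EK}.
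\end{proof}

\begin{remark}\label{sharp}
The doubling constant and the Harnack constants of all quasiminimizers do not control the Poincar\'e constant, even on the line. Let
\[
b_n(x)=\sum_{j=0}^n\cos(3^jx),\qquad d\mu_n=e^{b_n}\,dx,\qquad f_n(x)=\int_0^xe^{-b_n(t)/(p-1)}\,dt .
\]
Given an interval $I$, the terms of $b_n$ with period larger than $|I|$ have uniformly bounded total oscillation on $2I$. The other terms have a common period of length at most $|I|$. Hence $\mu_n$ and $df_n$ are doubling, uniformly in $n$.

The maps $f_n$ are therefore uniformly quasisymmetric, and the change of variable $t=f_n(x)$ turns $\int|u'|^p\,d\mu_n$ into the unweighted $p$-energy. By \cite{DT}, for each $Q$ the nonnegative $Q$-quasiminimizers on $(\R,\mu_n)$ satisfy the Harnack inequality uniformly in $n$.

On the other hand, put $T_n=f_n(2\pi)$ and $W_n=\mu_n([0,2\pi])$. Testing \eqref{PI} with $f_n$ on $(-3\pi,3\pi)$ and using periodicity, we get $C_P^p\ge cT_n^{p-1}W_n$, whatever $\Lambda$ is. Both $T_n$ and $W_n$ are at least $2\pi$ by Jensen's inequality, and
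\[
T_n+W_n\ge c\int_0^{2\pi}b_n^2\,dx=c\pi(n+1).
\]
Thus the Poincar\'e constants tend to infinity.
\end{remark}

We do not know whether (WH) can be replaced by (O) in condition (b). By Theorem~\ref{main}, this amounts to asking whether (LB) and (O) force the measure to be doubling.

\end{document}
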